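\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\title{Short proofs for groups generated by powers of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamidi-Tehrani's criterion for $h$ Dehn twists to
generate a free group, and weaken its hypothesis $M\le m^2/6$ to
$M\le (m-1)^2/4$. We also reprove the general form of the criterion, and the
classification of the groups generated by powers of two twists which are free
or relatively pseudo-Anosov. For two twists, one summation replaces all the
ping-pong arguments.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an oriented surface, with or without punctures, and a
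\emph{curve} is the isotopy class of an essential simple closed curve on $S$.
We write $(x,y)$ for the geometric intersection number, $D_a$ for the
right-handed twist about $a$, and $\F_h$ for the free group of rank $h$. Given
curves $a_1,\dots,a_h$, with $h\ge2$, and positive integers $n_1,\dots,n_h$, put
\[
G=\langle D_{a_1}^{n_1},\dots,D_{a_h}^{n_h}\rangle .
\]

Hamidi-Tehrani showed that the twists $D_{a_i}$ generate $\F_h$ if all the
numbers $(a_i,a_j)$, $i\ne j$, lie between $m>0$ and $m^2/6$
(\cite[Theorem 0.1]{H1}, published in \cite{H2}). We prove a little more.

\begin{theorem}\label{main}
Let $m>0$ and $M$ be the least and the greatest of the numbers $(a_i,a_j)$,
$i\ne j$. If $M\le (m-1)^2/4$, and in particular if $M\le m^2/6$, then
$D_{a_1},\dots,D_{a_h}$ freely generate a free group.
\end{theorem}

We also prove his more general version, in which the hypothesis is imposed on
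one triple of curves at a time and powers are allowed (Theorem~\ref{general}).

Playing ping-pong with intersection numbers, by means of the classical twist
inequality (Lemma~\ref{twist}), is the method of \cite{Is} and \cite{H1}, and we
keep it. The saving comes from the choice of sets. For $h\ge3$ the sets of
\cite{H1} consist of curves which resemble $a_j$. They are defined by two
families of inequalities with parameters $\lambda_{ijk}$ and $\mu_{ij}$, and the
ping-pong inclusions take five separate estimates. Our sets record only that the
error term in the twist inequality is small for the \emph{next} twist. They are
allowed to overlap. For Theorem~\ref{main} each set is defined by one
inequality, and the inclusions are checked in one line.

When $h=2$ everything depends on the number
\[
\kappa=n_1n_2\,(a_1,a_2)^2 .
\]
The group $G$ is isomorphic to $\F_2$ exactly when $\kappa\ge4$, and it is
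relatively pseudo-Anosov (see \S2) exactly when $\kappa>4$
(Theorem~\ref{two}). These are Theorems 2.4 and 2.10 of \cite{H1}, with one
entry of the latter corrected (Remark~\ref{slip}). The argument in \cite{H1}
uses three ping-pong lemmas, a growth estimate for a norm, and a parameter
chosen case by case. Here we add up the twist inequality around a periodic
orbit, and both thresholds appear at once.

Freeness for two twists with $(a_1,a_2)\ge2$ is also due to Ishida \cite{Is};
see \cite[\S3.5]{FM}. Another approach to two twists is Thurston's construction
of affine maps of flat surfaces \cite{T}, developed by Leininger \cite{Le}. We
do not use it. For more twists, Humphries \cite{Hu} has a different criterion,
and Seo \cite{Se} treats large powers when some of the curves are disjoint. On
the torus, Kolay \cite{K} gets better constants from linear algebra. His
criterion holds whenever $M<(m-1)^2$. This is close to optimal, since the curves
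$a,b,D_a(b)$ have $M=m^2$ and their twists do not generate $\F_3$.

\begin{question}
Is $M<(m-1)^2$ sufficient on every surface?
\end{question}

In \S1 we state the twist inequality and the form of ping-pong we need. Two
twists are treated in \S2. Theorem~\ref{main} and its general version are proved
in \S3, which is independent of \S2.

\section{Basics}

Recall that $(D_a^p(x),a)=(x,a)$, and that a mapping class which fixes $a$
commutes with $D_a$. Like the earlier proofs, we start from the following
textbook inequality about a single twist; see \cite[Expos\'e 4]{FLP} or
\cite[Proposition 3.4]{FM}.

\begin{lemma}[Twist inequality]\label{twist}
For all curves $a,c,x$ and every integer $p$,
\[
\bigl|\,(D_a^p(x),c)-|p|\,(x,a)(a,c)\,\bigr|\le (x,c).
\]
\end{lemma}

The next lemma is Klein's ping-pong argument, phrased in terms of the sets from
which the generators are played.

\begin{lemma}[Ping-pong]\label{pp}
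Let $f_1,\dots,f_h$, $h\ge2$, belong to a group acting on a set. Let
$Y_1,\dots,Y_h$ be subsets such that $Y_1\not\subset Y_2$ and
$f_j^p(Y_j)\subset Y_i$ whenever $i\ne j$ and $p\ne0$. Then $f_1,\dots,f_h$
freely generate a free group.
\end{lemma}

\begin{proof}
After conjugation by a large power of $f_1$, a non-empty reduced word begins and
ends with a non-zero power of $f_1$. Applying its syllables in turn, we see that
it maps $Y_1$ into $Y_2$. So it is not the identity.
\end{proof}

\section{Powers of two Dehn twists}

In this section $G=\langle D_a^{n_1},D_b^{n_2}\rangle$, $m=(a,b)$ and
$\kappa=n_1n_2m^2$. Every word in the two generators is conjugate to a power of
one of them or to a word
\begin{equation}\label{word}
w=D_b^{q_r}D_a^{p_r}\cdots D_b^{q_1}D_a^{p_1},
\qquad r\ge1,\quad |p_s|\ge n_1,\quad |q_s|\ge n_2 .
\end{equation}

Suppose $m>0$. Put $a,b$ in minimal position, and let $S_{a,b}$ be a regular
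neighborhood of $a\cup b$ with all complementary discs and once-punctured discs
added. A simple closed curve $x$ in $S_{a,b}$ is essential and non-peripheral
there exactly when $(x,a)+(x,b)>0$. An element of $G$ is \emph{pseudo-Anosov on
$S_{a,b}$} if no such curve is periodic under it. Following \cite{H1}, we call
$G$ \emph{relatively pseudo-Anosov} if every word \eqref{word} in its generators
is either the identity or pseudo-Anosov on $S_{a,b}$. When $m=0$ the whole group
fixes $a$ and $b$, and as in \cite[Theorem 2.10]{H1} we do not count it as
relatively pseudo-Anosov.

\begin{lemma}\label{sum}
Let $m>0$. If a curve $x$ with $(x,a)+(x,b)>0$ is periodic under a word
\eqref{word}, then $\kappa\le4$. If moreover $x=a$, then $\kappa<4$.
\end{lemma}

\begin{proof}
Positive powers of $w$ again have the form \eqref{word}, so we may assume
$w(x)=x$. Put $x_1=x$, $y_s=D_a^{p_s}(x_s)$ and $x_{s+1}=D_b^{q_s}(y_s)$. Then
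$(y_s,a)=(x_s,a)$, $(x_{s+1},b)=(y_s,b)$ and $x_{r+1}=x_1$, so we can set
\[
U=\sum_{s=1}^r(x_s,a)=\sum_{s=1}^r(y_s,a),\qquad
V=\sum_{s=1}^r(x_s,b)=\sum_{s=1}^r(y_s,b).
\]
By Lemma~\ref{twist},
\begin{equation}\label{step}
n_1m\,(x_s,a)\le (x_s,b)+(y_s,b),\qquad
n_2m\,(y_s,b)\le (y_s,a)+(x_{s+1},a).
\end{equation}
Summing over $s$ gives
\[
n_1m\,U\le 2V,\qquad n_2m\,V\le 2U .
\]
Since $U+V>0$, these force $U,V>0$, and their product gives $\kappa\le4$. If
$x=a$, the first inequality in \eqref{step} reads $0\le2m$ for $s=1$. It is
strict, so $\kappa<4$.
\end{proof}

The next lemma supplies the converse. Its last case uses the resolution of
crossings studied by Luo \cite{Lu}.

\begin{lemma}\label{small}
If $0<\kappa\le4$, then $w=D_b^{n_2}D_a^{n_1}$ has a periodic curve $x$ in
$S_{a,b}$ with $(x,a)+(x,b)>0$. If $\kappa<4$, one can take $x=a$.
\end{lemma}

\begin{proof}
Suppose $m=1$. A regular neighborhood $N$ of $a\cup b$ is a one-holed torus. Its
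non-peripheral curves correspond bijectively to the primitive vectors of
$H_1(N;\mathbb Z)$ up to sign. In the basis $a,b$, suitably oriented, $w$ acts by
\[
\begin{pmatrix}1&0\\ n_2&1\end{pmatrix}
\begin{pmatrix}1&-n_1\\ 0&1\end{pmatrix},
\]
which has determinant $1$ and trace $2-\kappa$. If $\kappa\le3$, this matrix has
finite order, so $a$ is periodic. If $\kappa=4$, it has a primitive eigenvector
with eigenvalue $-1$. The corresponding curve is fixed by $w$, and has non-zero
algebraic intersection with $a$ or $b$.

The only other case is $m=2$, $n_1=n_2=1$. Smooth both crossings of $a\cup b$ so
that a path arriving along $b$ turns left onto $a$, and call the resulting
$1$-manifold $c$. Turning right instead gives $c'$. Thus $c$ and $c'$ agree with
$b$ outside an annulus around $a$. Inside it, each consists of two arcs which
cross the annulus while making half a turn, to the left for $c$ and to the right
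for $c'$. Hence $D_a(c)=c'$ up to isotopy. Interchanging $a$ and $b$
interchanges the two smoothings, so also $D_b(c')=c$. Therefore $w$ permutes the
components of $c$. The arcs of $c-a$ come from those of $b-a$ by sliding their
ends along $a$, so $c$, like $b$, forms no bigon with $a$. Curves which form no
bigon are in minimal position \cite[Proposition 1.7]{FM}, so some component $x$
of $c$ has $(x,a)>0$.
\end{proof}

\begin{theorem}\label{two}
Let $G=\langle D_a^{n_1},D_b^{n_2}\rangle$ and $\kappa=n_1n_2(a,b)^2$.
\begin{enumerate}
\item[(i)] $G\cong\F_2$ if and only if $\kappa\ge4$.
\item[(ii)] $G$ is relatively pseudo-Anosov if and only if $\kappa>4$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m=0$, then $G$ is abelian and has neither property. Let $m>0$.

(i) If $\kappa\ge4$, no word \eqref{word} fixes $a$, by Lemma~\ref{sum}. As
twists have infinite order, $G\cong\F_2$. If $\kappa<4$, a positive power of
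$D_b^{n_2}D_a^{n_1}$ fixes $a$ by Lemma~\ref{small}, and so commutes with
$D_a^{n_1}$. This is a non-trivial relation. Since every generating pair of
$\F_2$ is a free basis, $G\not\cong\F_2$.

(ii) If $\kappa>4$, every word \eqref{word} is pseudo-Anosov on $S_{a,b}$ by
Lemma~\ref{sum}. If $\kappa\le4$, then $w=D_b^{n_2}D_a^{n_1}$ is not, by
Lemma~\ref{small}. Nor is $w$ the identity, since $(w(a),a)=n_2m^2$ by
Lemma~\ref{twist}.
\end{proof}

\begin{remark}\label{slip}
For intersecting curves, the exceptions in (i) are $m=1$ with
$\{n_1,n_2\}=\{1,1\},\{1,2\},\{1,3\}$. In (ii) one adds $m=1$ with
$\{n_1,n_2\}=\{2,2\},\{1,4\}$, and $m=2$ with $n_1=n_2=1$. The preprint
\cite[Theorem 2.10]{H1} omits the exception $\{1,4\}$. It has to be included:
for $n_1=1$, $n_2=4$ the matrix above sends the class $a+2b$ to its negative.
\end{remark}

\section{Powers of $h\ge3$ twists}

Write $m_{ij}=(a_i,a_j)$, so that $m_{ii}=0$. The first proof is valid for all
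$h\ge2$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\rho=(m-1)/2$, so that $M\le\rho^2$ and $m=2\rho+1$. For a curve $x$ let
$\|x\|=\max_k\,(x,a_k)$, and set
\[
Y_j=\{x \mid \|x\|<\rho\,(x,a_j)\}.
\]
Then $a_2\in Y_1$, because $\|a_2\|\le\rho^2<\rho m$, while $a_2\notin Y_2$.

Let $x\in Y_j$, $p\ne0$ and $i\ne j$. Put $y=D_{a_j}^p(x)$ and
$t=|p|\,(x,a_j)$. By Lemma~\ref{twist}, each $(y,a_k)$ differs from $t\,m_{jk}$
by at most $\|x\|<\rho t$. Hence
\[
\|y\|<(M+\rho)\,t\le\rho(\rho+1)\,t=\rho(m-\rho)\,t<\rho\,(y,a_i).
\]
So $y\in Y_i$, and Lemma~\ref{pp} applies.

Finally, $M\le m^2/6$ forces $m\ge6$, and then
$(m-1)^2/4\ge 25m^2/144>m^2/6$.
\end{proof}

In the general version, we ask that each error term in Lemma~\ref{twist} be less
than half of the corresponding main term.

\begin{theorem}\label{general}
Let $a_1,\dots,a_h$, $h\ge3$, be pairwise intersecting curves, and let
$n_1,\dots,n_h$ be positive integers such that
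\begin{equation}\label{hyp}
6\,(a_j,a_k)\le n_i\,(a_i,a_j)(a_i,a_k)\qquad\text{for all distinct } i,j,k.
\end{equation}
Then $D_{a_1}^{n_1},\dots,D_{a_h}^{n_h}$ freely generate a free group.
\end{theorem}

\begin{proof}
Multiplying \eqref{hyp} by the same inequality with $i$ and $j$ interchanged
gives $n_in_jm_{ij}^2\ge36$. Set
\[
Y_j=\{x \mid 2\,(x,a_k)<n_jm_{jk}\,(x,a_j)\text{ for all }k\ne j\}.
\]
Then $a_2\in Y_1$, by \eqref{hyp} and $m_{22}=0$, while $a_2\notin Y_2$.

Let $x\in Y_j$ and $|p|\ge n_j$. Put $y=D_{a_j}^p(x)$ and $t=|p|\,(x,a_j)/2$.
Then $(y,a_j)\le 2t/n_j$, and Lemma~\ref{twist} gives
\[
t\,m_{jk}<(y,a_k)<3t\,m_{jk}\qquad(k\ne j).
\]
Consequently, for $i\ne j$ and $k\ne i$,
\[
n_im_{ik}\,(y,a_i)>t\,n_im_{ij}m_{ik}\ge
\begin{cases}
6t\,m_{jk}\ge 2\,(y,a_k)&\text{if }k\ne j,\\
36t/n_j\ge 2\,(y,a_k)&\text{if }k=j.
\end{cases}
\]
So $y\in Y_i$, and Lemma~\ref{pp} applies with $f_j=D_{a_j}^{n_j}$.
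\end{proof}

\begin{remark}
Taking all $n_i=1$ gives \cite[Theorem 3.2]{H1}, which is
\cite[Theorem 7.2]{H2}. Taking all $n_i$ equal gives \cite[Theorem 3.3]{H1}.
Theorem~\ref{main} is not contained in these results. For example, the curves of
slopes $0$, $11$ and $11/3$ on a torus have intersection numbers $11,11,22$. They
satisfy $M\le(m-1)^2/4$, but not \eqref{hyp} with all $n_i=1$.
\end{remark}

\end{document}
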